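# Genealogy of the $K$-Branching Random Walk with Noisy Selection: From Poisson–Dirichlet to Bolthausen–Sznitman

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the genealogy of the noisy $K$-branching random walk whose displacements have an asymptotically exponential density, when the population size and the number of offspring per individual are both powers of a large parameter $N$. Desmarais, Schertzer and Talyigás found a phase transition in the traveling wave of this model and conjectured that the limiting coalescent changes at the same point. We prove that it does, for arbitrary initial configurations, and we identify both limits. When the luckiest are selected, lineages stay apart for an explicit number of generations, undergo one exceptional Poisson–Dirichlet merger, and then follow the Poisson–Dirichlet coalescent of the solvable model. When the fittest are selected, the genealogy converges to the Bolthausen–Sznitman coalescent on the time scale $\tau\log N$, where $\tau$ is given by the principal eigenfunction of a delay equation. The results cover Gibbs sampling, truncation on a noisy phenotype, and truncation without noise.

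## 1 Introduction

In a branching particle system with selection, particles on the real line stand for individuals and their positions for fitness. Children are displaced from their parents, a selection step restores the population size, and the population travels to the right as a wave. Genetic data reflect this process through the family tree of a sample. Brunet, Derrida, Mueller and Munier [4] computed this tree in an exactly solvable model, found the Bolthausen–Sznitman coalescent [3, 12], and predicted that the answer is universal.

Noise in the selection step can break this universality. Schertzer and Wences [14] showed, again in a solvable model, that strong noise leads to a discrete-time Poisson–Dirichlet coalescent. Desmarais, Schertzer and Talyigás [7] then studied a model with a general displacement law, which is not solvable. They found a transition in its traveling wave, between *selection of the luckiest* and *selection of the fittest*. They conjectured [7, Section 1.4] that the genealogy is Poisson–Dirichlet on one side and Bolthausen–Sznitman on the other. We prove this for displacements with an asymptotically exponential density, with a correction to the first generations of the Poisson–Dirichlet limit.

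### 1.1 The model

Generation $t$ consists of $K$ particles at $Z^t_1\ge\dots\ge Z^t_K$. We identify a particle with its rank in $[K]=\{1,\dots,K\}$. Two steps produce the next generation.

**Reproduction.** Every particle has $m$ children. A child of particle $i$ is born at $Z_i^t+X$.

**Selection.** A child at $y$ receives the *score* $y+\zeta$. The $K$ children with the highest scores survive and keep their positions.

All copies of $X$ and $\zeta$ are independent. If $\beta\zeta$ is standard Gumbel, selection is sampling without replacement with weights $e^{\beta y}$, which is the model of [7]. Laplace noise gives the model of [10], and $\zeta=0$ gives the classical $K$-branching random walk. We put $N=mK$ and let $N\to\infty$ with $\log K/\log N\to\gamma\in(0,1)$.

**Tail assumptions.** The variable $X$ has a bounded density $f$ with $f(x)\sim ce^{-x}$ as $x\to+\infty$. The noise satisfies one of two conditions:

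- $\mathbb P(\zeta>x)\sim c'e^{-\beta x}$ for some $\beta\in(0,1)$;
- $\mathbb P(\zeta>x)=O(e^{-\beta x})$ for some $\beta>1$.

Nothing is assumed about the left tails. Adding constants to $X$ and $\zeta$ does not change the genealogy. We therefore take $c=c'=1$, and $\mathbb P(\zeta\ge0)\ge1/2$ in the second case.

The Gibbs parameter in [7] is a sequence $\beta_N\to\beta$, whereas we keep it fixed. When $1/\beta\notin\mathbb N$, all estimates below are locally uniform in $\beta$, so they apply to such sequences too.

### 1.2 Genealogies and the phase transition

The constants of [7] are

$$k=\lceil 1/\beta\rceil-1,\qquad \kappa=\sum_{j=1}^k(1-j\beta),\qquad \gamma_c=\frac{\kappa}{1+\kappa},\qquad \mu=1-\gamma,\qquad \chi=\gamma-\kappa\mu .$$

Thus $\chi>0$ exactly when $\gamma>\gamma_c$. If $\beta>1$, then $k=0$, $\gamma_c=0$ and $\chi=\gamma$.

Fix $n$ and sample $n$ particles uniformly from generation $T=T_N$. Let $\Pi^N_j$ be the partition of $[n]$ according to ancestors in generation $T-j$. The initial configuration is arbitrary and may depend on $N$.

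**Selection of the luckiest.** For $\alpha\in(0,1)$, the law $\mathrm{PD}(\alpha,0)$ is that of the ranked points of a Poisson process of intensity $x^{-1-\alpha}dx$ on $(0,\infty)$, divided by their sum [13]. In a *$\mathrm{PD}(\alpha,0)$ merger*, the blocks of a partition choose indices independently according to one such random probability vector, and blocks with the same index merge. For $\alpha=1$ we agree that nothing merges.

**Theorem 1.1.** *Suppose that $\gamma<\gamma_c$ and $T_N\to\infty$. Then $(\Pi_j^N)_{j\ge0}$ converges in finite-dimensional distributions to the following chain $(\Pi_j)$, whose steps are independent.*

1. *For $j<k$, the partition $\Pi_j$ consists of singletons.*
2. *The step to $\Pi_k$ is a $\mathrm{PD}\big(\frac{1-\beta}{k\beta},0\big)$ merger.*
3. *Every later step is a $\mathrm{PD}(1-\beta,0)$ merger.*

**Selection of the fittest.** In the Bolthausen–Sznitman coalescent, mergers occur at the points $(s,p)$ of a Poisson process of intensity $ds\,p^{-2}dp$ on $\mathbb R_+\times(0,1)$. At time $s$, each block is marked independently with probability $p$, and the marked blocks merge.

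To define the time scale, let $\chi>0$ and consider the kernel $\mathcal A(z,z')=\mathbf 1\{z'<z+\mu\}$ on $[0,\chi]^2$. One of its iterates $\mathcal A^j$ is continuous and strictly positive. By the Perron–Frobenius theorem for such kernels [2], there are a unique $\lambda>0$ and a unique continuous function $u>0$ with

$$\lambda u(z)=\int_{(z-\mu)_+}^{\chi}u(z')\,dz',\qquad u(0)=1 .$$

This is the left eigenfunction, and $\int_0^\chi u=\lambda$. The right eigenfunction is $u(\chi-\cdot)$, and the same theorem gives

$$\lambda^{-j}\mathcal A^j(z,z')\longrightarrow\frac{u(\chi-z)\,u(z')}{\int_0^\chi u(y)u(\chi-y)\,dy}\qquad\text{uniformly as }j\to\infty. \tag{1.1}$$

Set

$$\tau=\frac1{u(\chi)}\int_0^\chi u(z)\,u(\chi-z)\,dz .$$

**Theorem 1.2.** *Suppose that $\gamma>\gamma_c$, $1/\beta\notin\mathbb N$ and $T_N/\log N\to\infty$. Then $(\Pi^N_{\lfloor s\tau\log N\rfloor})_{s\ge0}$ converges in law, in the Skorokhod topology, to the Bolthausen–Sznitman coalescent on $[n]$.*

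**Heuristics.** A particle at $x$ sends children far to the right with intensity $me^{x-y}dy$. A child born far ahead of the population therefore has a parent chosen with weights $e^x$.

If the luckiest are selected, a child at $y$ survives with probability proportional to $e^{\beta y}$. The leading particles then form a Poisson process of intensity proportional to $e^{-(1-\beta)y}dy$, and their normalized weights $e^{\theta y}$ have law $\mathrm{PD}((1-\beta)/\theta,0)$. The choice $\theta=1$ gives the recurrent mergers. A uniform sample, however, descends from the leading particles of $k$ generations earlier, through $k$ rounds of selection. The first merger therefore uses $\theta=k\beta$.

If the fittest are selected, the weights $e^x$ are spread over a front of width $\chi\log N$, where they evolve by the kernel $\mathcal A$. About once in $\log N$ generations, a single child carries a weight comparable to that of the whole front. These events are the mergers of the limit.

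**Interpretation.** The coalescent of [14] is the one in part 3 of Theorem 1.1. Since $k\beta<1$, the first merger has a different law, and the conjectured limit takes over only after it.

In Theorem 1.2, the eigenfunction is

$$u(z)=\sum_{j\ge0}\frac{(-1)^j(z-j\mu)_+^j}{j!\,\lambda^j}.$$

If $\chi\le\mu$, then $u\equiv1$ and $\tau=\lambda=\chi$, as in [14]. Once $\chi>\mu$, a lineage remembers its position from one generation to the next, and the formula changes. For instance, if $\mu<\chi\le2\mu$, then

$$\lambda=\tfrac12\Big(\chi+\sqrt{\chi^2-2(\chi-\mu)^2}\Big),\qquad \tau=\frac{\chi\lambda-(\chi-\mu)^2}{\lambda-(\chi-\mu)} .$$

For $\zeta=0$ and large $\chi/\mu$, a formal diffusion approximation gives $\tau\log N\approx\log^3K/(\pi^2\log^2m)$. This suggests that $\tau$ interpolates between the logarithmic and cubic time scales of [4]. We neither prove nor use this approximation.

### 1.3 Related work and open questions

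The genealogies in [4, 6, 14], and in the Gumbel model of [5], are computed from an exact property: the law of a generation depends on the previous one only through a translation. That property fails here. Among non-solvable models, the Bolthausen–Sznitman coalescent was obtained for branching Brownian motion with absorption in [1], and for a Moran model with beneficial mutations in [15], where an initial delay also occurs. Polynomial tails give a star-shaped genealogy [11]. For Laplace noise, [10] locates ancestors on the logarithmic scale and gives numerical evidence of a genealogical transition.

Several ingredients of our proofs come from elsewhere. The piecewise linear profiles and the monotonicity of the selection threshold are from [7]. The Poisson description of the leading particles is as in [14], and the picture of rare large families is from [4]. Lemma 2.2 is the conditioning argument of priority sampling [8]. Lemma 3.2 adapts the "clones" argument of [9] from differential privacy.

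We do not treat the critical case $\gamma=\gamma_c$, or the values $1/\beta\in\mathbb N$ when $\gamma>\gamma_c$. The stability theorem [7, Theorem 1.5] excludes the same parameters. Our tail assumption on $X$ is sharper than the logarithmic one in [7], and our method needs $m$ to be a power of $K$.

### 1.4 Outline of the paper

Section 2 shows that the population is close to the traveling wave, with a polynomially small probability of error. Section 3 shows that, given all positions, ancestral lineages are nearly independent Markov chains, and it follows a sample through its first $k$ generations. Theorems 1.1 and 1.2 are proved in Sections 4 and 5.

### 1.5 Some notation

We always assume that $(\beta,\gamma)$ is as in one of the two theorems. Put $L=\log N$, $b=\beta\wedge1$ and $r=1-kb\in(0,b]$. We do not display the factors $N^{o(1)}$ in $K=N^{\gamma+o(1)}$ and $m=N^{\mu+o(1)}$ when they are absorbed by errors $N^{\pm\delta}$. The constants $c,C>0$ may change from line to line.

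Let $\mathcal F_t$ be the history up to the formation of generation $t$. A child $v$ of this generation has parent $i_v$, displacement $X_v$ and position $Y_v$. Let $S_t$ be the $(K+1)$-th highest score of these children. Let $\pi_t(j)$ be the parent of particle $j$ of generation $t+1$. Define

$$M_t(\theta)=\sum_ie^{\theta Z_i^t},\qquad \rho_t^\theta(i)=\frac{e^{\theta Z^t_i}}{M_t(\theta)},\qquad W_t=M_t(1),\qquad \rho_t=\rho^1_t,\qquad w_t=\frac{\log W_t}L .$$

The *depth* of particle $i$ is $d_{t,i}=w_t-Z_i^t/L\ge0$. We also view $\rho_t$ as a measure on depths.

The function $\tilde f(x)=e^xf(x)$ is bounded, with limits $0$ at $-\infty$ and $1$ at $+\infty$. The moment $\phi(\theta)=\mathbb Ee^{\theta X}$ is finite for $0\le\theta<1$. The function $q(x)=\mathbb P(x+\zeta>0)$ satisfies $q(x)\le C\min(1,e^{\beta x})$. It also satisfies $q(x)\ge c\min(1,e^{bx})$ whenever $k\ge1$ or $x>0$. Given $\mathcal F_t$, the children are independent and their positions have intensity

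$$mW_te^{-y}\sum_i\rho_t(i)\tilde f(y-Z_i^t)\,dy\ \le\ CmW_te^{-y}\,dy. \tag{1.2}$$

An event indexed by $t$ holds *typically* if there are $\varepsilon>0$ and $t_*$ such that its probability is at least $1-N^{-\varepsilon}$ for all large $N$, all $t\ge t_*$ and all initial configurations. From Section 3 on, "$t\to\infty$" refers to an arbitrary sequence $t_N\to\infty$.

## 2 The traveling wave from arbitrary initial configurations

With the convention $\gamma/0=\infty$, put

$$\nu=\min(\mu,\gamma/\kappa),\qquad \chi_+=\gamma-\kappa\nu,\qquad \sigma^*=\nu-\chi_++\frac{\mu-\nu}b,\qquad y^*=-\chi_+-k\nu .$$

If $\gamma>\gamma_c$, then $\nu=\mu$, $\chi_+=\chi$ and $\sigma^*=\mu-\chi$. If $\gamma<\gamma_c$, then $\nu<\mu<\sigma^*$ and $\chi_+=0$. Define

$$G(y)=-y-b\sum_{j=0}^{k-1}(-\chi_+-j\nu-y)_+\quad\text{for }y\ge y^*,\qquad G(y)=\gamma\quad\text{for }y\le y^* .$$

This function is continuous, and on $[y^*,0]$ it is the traveling wave of [7]. Let $\mathcal N_t(y)=\#\{i:Z_i^t\ge yL\}$.

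**Proposition 2.1.** *For every $\delta>0$, the following hold typically.*

(i) *$|w_{t+1}-w_t-\nu|\le\delta$ and $|S_t/L-w_t-\sigma^*|\le\delta$.*

(ii) *$\sum_iN^{-G(-d_{t,i})}\le N^\delta$.*

(iii) *$\mathcal N_t(w_t+y)\ge N^{G(y)-\delta}$ for all $y\in[y^*,-\delta]$.*

The results of [7] give this picture in probability, over a fixed number of generations, starting near the wave. We must follow order $\log N$ generations, so we need a quantitative version, which we prove directly.

### 2.1 A first moment bound

**Lemma 2.2.** *Let $\Psi\ge0$ be a function that may depend on $\mathcal F_t$. Then*

$$\mathbb E\Big[\sum_{v\text{ selected}}\Psi(i_v,X_v,S_t)\,\Big|\,\mathcal F_t\Big]\le m\sum_i\sup_s\int\Psi(i,x,s)\,q(Z_i^t+x-s)f(x)\,dx .$$

*Proof.* Let $S^{(v)}$ be the $K$-th highest score among the children other than $v$. Then $v$ is selected exactly when its score exceeds $S^{(v)}$, and in that case $S_t=S^{(v)}$. Given $\mathcal F_t$, the variable $S^{(v)}$ is independent of the displacement and noise of $v$. Condition on it and sum over $v$. ∎

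### 2.2 Log-profiles over finitely many generations

In this subsection $t$ is fixed. We write $A\lesssim B$ if for every $\delta>0$ there is $\varepsilon>0$ such that $\mathbb P(A>B+\delta)\le N^{-\varepsilon}$ for all large $N$ and all initial configurations. We write $A\simeq B$ if both $A\lesssim B$ and $B\lesssim A$.

For $0<\theta<b$, Lemma 2.2 with $\Psi=e^{\theta s}$ and Hölder's inequality give

$$\mathbb E[Ke^{\theta S_t}\mid\mathcal F_t]\le Cm\phi(\theta)M_t(\theta)\le Cm\phi(\theta)K^{1-\theta}W_t^\theta .$$

Markov's inequality, with $\theta$ close to $b$, yields

$$S_t/L\lesssim w_t+\mu/b-\gamma. \tag{2.1}$$

We now build a profile from the thresholds. Let $U_0=w_0$, and define recursively

$$\sigma_t=\min(S_t/L,\ U_t+\mu/b-\gamma),\qquad U_{t+1}=U_t+\mu-b(\sigma_t-U_{t+1})_+,\qquad s_t=\sigma_t\wedge U_{t+1}.$$

The middle equation has a unique solution $U_{t+1}$. If $k=0$, then $U_{t+1}=U_t+\mu$ and $s_t=\sigma_t\le U_{t+1}-\gamma$. In all cases, with $c_0=\min(\mu,b\gamma)$,

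$$c_0\le U_{t+1}-U_t\le\mu,\qquad s_t\le U_{t+1},\qquad\text{and either }s_t=U_{t+1}\text{ or }U_{t+1}=U_t+\mu. \tag{2.2}$$

Let $y_t$ be the $(k+1)$-th largest of $s_0,\dots,s_{t-1}$, with $y_t=-\infty$ if $t\le k$. It is nondecreasing in $t$, and $y_t\le U_t-c_0$. Put

$$g_t(y)=U_t-y-b\sum_{j<t}(s_j-y)_+,\qquad \bar g_t(y)=g_t(y\vee y_t).$$

The function $g_t$ is nondecreasing to the left of $y_t$, has slopes in $[-1,-r]$ to the right of $y_t$, and equals $U_t-y$ for $y\ge U_t$. Hence $\bar g_t(y)=\sup_{z\ge y}g_t(z)\le U_t-y$, and $g_t(y)\ge r(U_t-y)$ on $[y_t,U_t]$. The definitions give

$$g_{t+1}(y)=g_t(y)+\mu-b(\sigma_t-y)_+\qquad\text{for }y\le U_{t+1}. \tag{2.3}$$

**Lemma 2.3.** *Let $\psi_t(x)=N^{-\bar g_t(x/L)}$. For each fixed $t$:*

(a) *$L^{-1}\log\sum_i\psi_t(Z_i^t)\lesssim0$.*

(b) *If $t\ge1$ and $\eta>0$, then $L^{-1}\log\mathcal N_t(y)\gtrsim g_t(y)$ simultaneously for all $y\in[y_t\vee U_0,\,U_t-\eta]$.*

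(c) *$w_t\simeq U_t$ and $S_t/L\simeq\sigma_t$.*

*Proof.* We argue by induction. Parts (a) and (b) are trivial at $t=0$, so assume that they hold at time $t$. Let $H_t(y)=\sum_i\min(1,e^{Z_i^t-yL})$. Then

$$L^{-1}\log H_t(y)\gtrsim g_t(y)\qquad\text{simultaneously for all }y\ge y_t\vee U_0. \tag{2.4}$$

For $t=0$ this is an equality. For $t\ge1$ and $y\le U_t-\eta$, it follows from (b). For larger $y$, part (b) provides a particle above $(U_t-\eta)L$, so $H_t(y)\ge N^{U_t-\eta-y}$, and $\eta$ is arbitrary.

Taking $y=U_t$ in (2.4) gives $w_t\gtrsim U_t$. Part (a) and $\bar g_t(y)\le U_t-y$ give $w_t\lesssim U_t$. Together with (2.1), this proves (c) at time $t$.

*Part (a) at time $t+1$.* Fix $\delta>0$. With probability $1-O(1/N)$, no displacement exceeds $2L$. For every value of $S_t$,

$$\int_{(U_{t+1}+\delta)L}^\infty e^{-y}q(y-S_t)\,dy\le CN^{-U_t-\mu-c\delta}.$$

To see this, use $q\le1$ if $\sigma_t\le U_{t+1}$. Otherwise $b<1$, and we use $q(y-S_t)\le Ce^{b(y-\sigma_tL)}$ and $(1-b)U_{t+1}+b\sigma_t=U_t+\mu$. By Lemma 2.2 and (c), no selected child lies above $(U_{t+1}+\delta)L$, except with polynomially small probability.

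For $y\le U_{t+1}+\delta$ we have

$$\bar g_{t+1}(y)\ge\bar g_t(y)+\mu-b(\sigma_t-y)_+-\delta .$$

This follows from (2.3) at the point $y\vee y_t$ if $y\le U_{t+1}$, and from the definition of $U_{t+1}$ otherwise. Therefore $\psi_{t+1}(x)q(x-S_t)\le CN^{\delta-\mu}\psi_t(x)$ for $x\le(U_{t+1}+\delta)L$. Moreover, $\psi_t(x+x')\le e^{x'_+}\psi_t(x)$ and $\mathbb E[e^{X_+};X\le2L]\le CL$.

Now sum $\psi_{t+1}(Y_v)$ over the selected children with $X_v\le2L$ and $Y_v\le(U_{t+1}+\delta)L$. By Lemma 2.2, this sum has conditional mean at most $CLN^\delta\sum_i\psi_t(Z_i^t)$. Markov's inequality proves (a).

*Part (b) at time $t+1$.* Let $\delta$ be small compared with $r\eta$. Consider the points $y',\sigma'$ of the grid $U_0+\delta\mathbb Z$ in $[U_0,U_0+t+2+1/b]$, with $y'\ge\sigma'$ if $k=0$. Let $\mathcal M(y',\sigma')$ count the children with position above $y'L$ and score above $\sigma'L$. Given $\mathcal F_t$, it is a sum of independent Bernoulli variables with mean at least

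$$cH_t(y')\,N^{\mu-b(\sigma'-y')_+}.$$

By Chebyshev's inequality, except with polynomially small probability, each of these finitely many counts whose mean exceeds $N^\delta$ is at least half its mean.

Given $y\in[y_{t+1}\vee U_0,U_{t+1}-\eta]$, choose grid points $y'\in y+[2\delta,3\delta]$ and $\sigma'\in(\sigma_t\vee U_0)+[\delta,2\delta]$. Then $(\sigma'-y')_+\le(\sigma_t-y)_+$. If $k=0$, then $y'\ge\sigma'$ because $y\ge y_{t+1}\ge\sigma_t$. By (c), all the children counted are selected. By (2.3) and (2.4), the mean is at least $cN^{g_{t+1}(y)-4\delta}$, and $g_{t+1}(y)\ge r\eta$. Hence $\mathcal N_{t+1}(y)\ge N^{g_{t+1}(y)-5\delta}$. ∎

Fix an integer $t_0>k$ with $rc_0t_0>\gamma+1$, and let $t\ge t_0$. If $y_t<U_0$, then $g_t(U_0)>\gamma+1$, which is incompatible with (b) because $\mathcal N_t\le K$. So $y_t\ge U_0$, except with polynomially small probability. Since $\psi_t\ge N^{-g_t(y_t)}$, parts (a) and (b) then give

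$$g_t(y_t)\simeq\gamma. \tag{2.5}$$

### 2.3 A monotone recursion

**Lemma 2.4.** *For every $\eta>0$ there are $t_1>t_0$ and $\delta>0$ with the following property. Let $(U_t)$ and $(s_t)$ be real sequences satisfying (2.2). Suppose that $y_t\ge U_0$ and $|g_t(y_t)-\gamma|\le\delta$ for $t_0\le t\le t_1+1$. Then, at $t=t_1$, the four quantities*

$$|U_{t+1}-U_t-\nu|,\qquad|U_{t+1}-s_t-\chi_+|,\qquad|y_t-U_t-y^*|,\qquad\sup_y|\bar g_t(U_t+y)-G(y)|$$

*are less than $\eta$.*

*Proof.* We may take $U_0=0$ and replace each $s_j$ by $s_j\vee0$. For fixed $t_1$, the sequences then range over a compact set. It therefore suffices to treat $\delta=0$ and to show that the four quantities tend to zero, uniformly, as $t_1\to\infty$.

*The sequence $s_t$ is eventually nondecreasing.* Let $l_t(y)=\#\{j<t:s_j>y\}$. For $t\ge t_0$, the equality $g_t(y_t)=\gamma$ reads

$$U_t=\gamma+\int_0^\infty\min(1,b\,l_t(y))\,dy .$$

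Hence $U_{t+1}-U_t=\int_0^{s_t}\omega(l_t(y))\,dy$, where $\omega(l)=\min(1,b(l+1))-\min(1,bl)$ is nonincreasing. The integrand is nondecreasing in $y$ and nonincreasing in $t$. If $s_t<s_{t-1}$ for some $t>t_0$, then $s_t<U_{t+1}$, and (2.2) gives the contradiction

$$\mu=\int_0^{s_t}\omega(l_t)\le\int_0^{s_t}\omega(l_{t-1})<\int_0^{s_{t-1}}\omega(l_{t-1})=U_t-U_{t-1}\le\mu .$$

*The recursion.* We have $U_t-y_t\le\gamma/r$, so $y_t>U_{t_0}$ for $t\ge2t_0$. From then on, the $k+1$ largest terms of $s_0,\dots,s_{t-1}$ are the last ones, and

$$U_t=\gamma+b\sum_{j=1}^ks_{t-j}+rs_{t-k-1}. \tag{2.6}$$

If $k=0$, then (2.6) and (2.2) give $U_{t+1}-s_t=\gamma$ and $U_{t+1}-U_t=\mu$, and we are done. Let $k\ge1$ and $x_t=s_t-\nu t$. By (2.2), we have $s_t\le U_{t+1}$ and $U_{t+1}-U_t\le\mu$, and one of these is an equality. Substituting (2.6) gives

$$x_t=\min\left\{\frac{\beta\sum_{j=1}^{k-1}x_{t-j}+rx_{t-k}+(\gamma-\kappa\nu)}{1-\beta},\ \ \frac{(\beta-r)x_{t-k}+rx_{t-k-1}+(\mu-\nu)}{\beta}\right\}.$$

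Each entry is a convex combination of earlier terms plus a nonnegative constant, and one of the two constants vanishes. Let $(p_j)$ be the weights of that entry, so that $x_t\le\sum_jp_jx_{t-j}$. If $\gamma<\gamma_c$, their support is $\{1,\dots,k\}$. If $\gamma>\gamma_c$, it is $\{k,k+1\}$, because $1/\beta\notin\mathbb N$ gives $r<\beta$. In both cases $(p_j)$ is aperiodic.

*Contraction.* Let $\underline x_t$ and $\overline x_t$ be the minimum and maximum of $x_{t-k},\dots,x_t$. The recursion shows that $\underline x_t$ is nondecreasing and $\overline x_t$ is nonincreasing. Their difference is at most $\gamma/r+k\nu$.

Choose $t'\in(t,t+k+1]$ with $x_{t'}=\underline x_{t+k+1}$. Starting from the index $t'+l$, iterate the upper bound with weights $(p_j)$ until the index is at most $t'$. By the renewal theorem, there are $a>0$ and $l_0$ such that the iteration ends at $t'$ with weight at least $a$ whenever $l\ge l_0$. Thus

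$$x_{t'+l}\le(1-a)\overline x_t+a\underline x_{t+k+1}\qquad\text{for }l\ge l_0 .$$

So $\overline x_t-\underline x_t$ shrinks by the factor $1-a$ every $l_0+2k+1$ steps. It follows that $s_t-s_{t-1}\to\nu$ uniformly. By (2.6), we get $U_{t+1}-U_t\to\nu$ and $U_{t+1}-s_t\to\gamma-\kappa\nu=\chi_+$. The other two limits follow from the definitions of $y_t$ and $\bar g_t$. ∎

### 2.4 Proof of Proposition 2.1

By (2.5), Lemma 2.4 applies except with polynomially small probability. Note that $\sigma_t=s_t+(\mu-U_{t+1}+U_t)/b$, so $\sigma_{t_1}-U_{t_1}$ is close to $\sigma^*$. If $\eta$ is small enough in terms of $\delta$, then Lemma 2.3 gives (i)–(iii) at time $t_1$, uniformly in the initial configuration. For $t\ge t_1$, apply the Markov property at time $t-t_1$. ∎

**Corollary 2.5.** *Let $\gamma>\gamma_c$, $0<\eta\le\mu$ and $\delta>0$. Typically,*

$$\rho_t((\chi+\eta,\infty))\le N^{\delta-b\eta},\qquad\text{and}\qquad\rho_t([z-2\delta,z])\ge\tfrac12N^{-\delta}\quad\text{for all }z\in[\delta,\chi].$$

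*Proof.* The function $y+G(y)$ is nondecreasing and equals $-b\eta$ at $y=-\chi-\eta$. So (ii) gives the first bound. By (iii), at least $N^{z-\delta}$ particles have depth at most $z$, and each has mass at least $N^{-z}$. At most $N^{z-2\delta}$ of them have depth below $z-2\delta$, because $\rho_t$ has total mass one. This gives the second bound. ∎

## 3 Ancestral lineages

### 3.1 Parents given positions

Let $\mathcal G$ be the $\sigma$-field generated by the positions in all generations. By the Markov property, the maps $\pi_t$ are independent given $\mathcal G$, and the conditional law of $\pi_t$ depends only on generations $t$ and $t+1$. Define

$$P_t(j,i)=\frac{f(Z_j^{t+1}-Z_i^t)}{\sum_{i'}f(Z_j^{t+1}-Z_{i'}^t)}=\frac{\rho_t(i)\tilde f(Z_j^{t+1}-Z_i^t)}{\sum_{i'}\rho_t(i')\tilde f(Z_j^{t+1}-Z_{i'}^t)}. \tag{3.1}$$

**Proposition 3.1.** *There is $\varepsilon>0$ such that the following holds typically. For every $J\subset[K]$ with $|J|\le n$, the law of $(\pi_t(j))_{j\in J}$ given $\mathcal G$ is within $N^{-\varepsilon}$ in total variation of $\bigotimes_{j\in J}P_t(j,\cdot)$.*

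With Poisson offspring numbers this would be exact. The next lemma deals with the constraint that each parent has exactly $m$ children.

**Lemma 3.2.** *Let $F_1,\dots,F_K$ be probability laws with densities $f_i$ with respect to a common measure. Call $i$ and $i'$ adjacent if $\int f_i\wedge f_{i'}\ge m^{-1/2}$. Suppose that this graph has diameter at most a fixed number $D$.*

*Draw $m$ independent points from each $F_i$, and list all of them in uniformly random order as $(y_1,\dots,y_N)$. Let $\pi(j)$ be the source of $y_j$. For large $N$, with probability at least $1-1/N$, the following holds for all $J\subset[N]$ with $|J|\le n$. The law of $\pi|_J$ given the list is within $Cm^{-1/5}$ in total variation of*

$$\mathbf i\ \longmapsto\ \prod_{j\in J}\frac{f_{i_j}(y_j)}{\sum_if_i(y_j)} .$$

*Proof.* Fix $J$. Let $Q_{\mathbf i}$, with density $p_{\mathbf i}$, be the law of the rest of the list given $\pi|_J=\mathbf i$. By Bayes' formula, the conditional probability of $\mathbf i$ is proportional to

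$$\mathbb P(\pi|_J=\mathbf i)\ p_{\mathbf i}\big((y_j)_{j\notin J}\big)\prod_{j\in J}f_{i_j}(y_j).$$

The first factor is constant in $\mathbf i$ up to a factor $1+O(1/m)$. We show that the second is nearly constant too.

Suppose that $\mathbf i'$ is obtained from $\mathbf i$ by changing one coordinate from $i$ to an adjacent $i'$. Let $M$ and $M'$ be the numbers of points from $i$ and $i'$ under $Q_{\mathbf i}$. Under $Q_{\mathbf i'}$, these numbers are $M+1$ and $M'-1$. With $\theta=m^{-1/2}$, write

$$F_i=\theta F+(1-\theta)F',\qquad F_{i'}=\theta F+(1-\theta)F''$$

for suitable laws $F,F',F''$. Let $a$ and $a'$ count the points drawn from $F'$ and $F''$. Given $(a,a')$, the shuffled list has the same law under both measures. The likelihood ratio of $(a,a')$, under $Q_{\mathbf i'}$ against $Q_{\mathbf i}$, is

$$\frac{M+1}{M+1-a}\cdot\frac{M'-a'}{M'} .$$

Under $Q_{\mathbf i'}$, the variables $M+1-a$ and $M'-1-a'$ are binomial with mean $m^{1/2}+o(1)$. By Chernoff's bound, the ratio is at most $1+Cm^{-1/5}$, except with probability $\epsilon_m=\exp(-m^{1/11})$.

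Any two tuples are joined by at most $nD$ such changes. So there is $\eta=Cm^{-1/5}$ such that

$$Q_{\mathbf i'}(E)\le(1+\eta)Q_{\mathbf i}(E)+C\epsilon_m\qquad\text{for all }\mathbf i,\mathbf i'\text{ and all events }E. \tag{3.2}$$

For $E=\{p_{\mathbf i'}>(1+2\eta)p_{\mathbf i}\}$, this forces $Q_{\mathbf i}(E)\le C\epsilon_m/\eta$. By (3.2) again, $E$ has probability at most $C\epsilon_m/\eta$ under every $Q_{\mathbf i''}$, and hence unconditionally. A union bound over the at most $nN^{3n}$ triples $(J,\mathbf i,\mathbf i')$ completes the proof. ∎

*Proof of Proposition 3.1.* Condition on generation $t$, and let $s=(w_t+\sigma^*-\mu/2)L$. Record a child as the pair (position, score) if its score exceeds $s$, and as a symbol $\partial$ otherwise. Let $F_i$ be the law of the record of a child of $i$. Away from $\partial$, these laws have densities $f(y-Z_i^t)$ with respect to a common measure.

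We check the hypothesis of Lemma 3.2. The overlap of $F_i$ and $F_{i'}$ is at least $c\exp(-|Z_i^t-Z_{i'}^t|)$, so particles within distance $\mu L/3$ are adjacent. Any two particles below $s-\mu L/4$ are also adjacent, since each gives mass at least $1/2$ to $\partial$. If $\gamma<\gamma_c$, all particles lie below this level. If $\gamma>\gamma_c$, the particles below it are those of depth greater than $\chi-\mu/4$. By Corollary 2.5, typically every other particle is joined to one of them in a bounded number of steps.

Let $\mathcal E$ be the event that the diameter bound and the conclusion of Lemma 3.2 hold, and that $S_t>s$. It holds typically, and it is determined by generation $t$ and the list of records. On $\mathcal E$, generation $t+1$ is a function of the list. So the desired estimate holds on $\mathcal E$ conditionally on the list.

The kernel $P_t$ depends only on generations $t$ and $t+1$. Averaging over the list therefore gives, for all $J$ at once, the total variation bound

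$$Cm^{-1/5}+\mathbb P(\mathcal E^c\mid Z^t,Z^{t+1}).$$

By Markov's inequality, this is typically at most $N^{-\varepsilon}$. ∎

### 3.2 The first $k$ generations

Let $1\le j\le k$, $\theta=j\beta$ and $y_j^*=-\chi_+-(k-j)\nu$. On $(-\infty,0]$, the function $G(y)+\theta y$ is nondecreasing to the left of $y_j^*$ and has slopes at most $-r$ to the right. If $1/\beta\notin\mathbb N$, its slopes on the left are strictly positive. Proposition 2.1(iii) gives, typically,

$$M_t(\theta)\ge N^{\theta w_t+G(y_j^*)+\theta y_j^*-C\delta}. \tag{3.3}$$

Combining this with Proposition 2.1(ii), we see that for each $\eta>0$ the following hold typically.

- **(F1)** The $\rho_t^\theta$-mass of the particles above $(w_t+y_j^*+\eta)L$ is polynomially small.
- **(F2)** If $1/\beta\notin\mathbb N$, so is the mass of the particles below $(w_t+y_j^*-\eta)L$.
- **(F3)** If $y_j^*<0$, all atoms of $\rho_t^\theta$ are polynomially small, because $G(y_j^*)+\theta y_j^*\ge r|y_j^*|$.

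**Proposition 3.3.** *Let $t\to\infty$ and $1\le j\le k$. Let $A$ be an $\mathcal F_t$-measurable set of particles of generation $t$. Then the fraction of generation $t+j$ that descends from $A$ is $\rho_t^{j\beta}(A)+o_{\mathbb P}(1)$. Moreover,*

$$\frac{Ke^{\beta S_t}}{m\phi(\beta)M_t(\beta)}\to1\quad\text{in probability.} \tag{3.4}$$

*Proof.* Keep $\theta=j\beta<1$, and fix a small $\eta>0$. Work on the $\mathcal F_t$-measurable event where (3.3) and (F1) hold. Let $I$ be the set of parents below $(w_t+y_j^*+\eta)L$. Let $\mathcal S$ be the interval of radius $\eta L$ around $(w_t+\sigma^*)L$, which typically contains $S_t$. Define

$$R(A)=\mathbf 1\{S_t\in\mathcal S\}\,\frac{e^{\beta S_t}}{m\phi(\theta)M_t(\theta)}\sum_{v\text{ selected},\ i_v\in A}e^{(\theta-\beta)Y_v}.$$

We will use the identity

$$\sigma^*-y_j^*=(k-j+1)\nu+(\mu-\nu)/\beta. \tag{3.5}$$

It shows that $Z_i^t-s\to-\infty$ uniformly over $i\in I$ and $s\in\mathcal S$. The function $e^{-\beta x}q(x)$ is bounded and tends to $1$ at $-\infty$. So Lemma 2.2, dominated convergence and (F1) give

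$$\mathbb E[R(A)\mid\mathcal F_t]\le\rho_t^\theta(A)+o(1). \tag{3.6}$$

For a lower bound, fix $a>0$ and $s\in\mathcal S$. Let $V(s)$ be the sum of

$$\frac{e^{\beta s}e^{(\theta-\beta)Y_v}}{m\phi(\theta)M_t(\theta)}$$

over the children of $A\cap I$ with $|X_v|\le a$ and score above $s$. Its conditional mean is

$$\rho_t^\theta(A)\,\frac{\mathbb E[e^{\theta X};|X|\le a]}{\phi(\theta)}+o(1).$$

By (3.3) and (3.5), each term is at most

$$C_aN^{\beta(\sigma^*-y_j^*)-\mu-G(y_j^*)+\eta+C\delta}\le N^{-r\nu/2}.$$

Hence $V(s)$ has variance $O(N^{-r\nu/2})$. By Chebyshev's inequality, it is within $o(1)$ of its mean simultaneously for all $s$ in a grid of mesh at most $1/L$ in $\mathcal S$. Rounding $S_t$ up to this grid and letting $a\to\infty$, we obtain $R(A)\ge\rho_t^\theta(A)-o_{\mathbb P}(1)$. Together with (3.6), this gives $R(A)=\rho_t^\theta(A)+o_{\mathbb P}(1)$.

The case $j=1$, $A=[K]$ is (3.4). In general, dividing $R(A)$ by $R([K])$ gives

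$$\rho_{t+1}^{(j-1)\beta}(\pi_t^{-1}A)=\rho_t^{j\beta}(A)+o_{\mathbb P}(1).$$

Since $\pi_t^{-1}A$ is $\mathcal F_{t+1}$-measurable, we can iterate this $j$ times. The measure $\rho^0_{t+j}$ is uniform, which proves the claim. ∎

**Corollary 3.4.** *Let $T\to\infty$ and $\eta>0$. The following hold with probability tending to one.*

(a) *If $j\le k$ and the largest atom of $\rho^{j\beta}_{T-j}$ tends to zero in probability, then the sample has $n$ distinct ancestors in generation $T-j$. This applies to every $j<k$.*

(b) *If $\gamma>\gamma_c$, the sample has $n$ distinct ancestors in generation $T-k$, all of depth at most $\chi+\eta$.*

*Proof.* (a) The case $j=0$ is clear. For $j\ge1$, fix $M$ and split generation $T-j$ into at most $M$ sets of $\rho^{j\beta}_{T-j}$-mass at most $2/M$. By Proposition 3.3, two sampled particles descend from the same set with probability at most $2/M+o(1)$. Let $M\to\infty$. The last sentence of (a) is (F3).

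(b) If $k\ge1$, then $y_k^*=-\chi<0$, and we use (a), (F2), (F3) and Proposition 3.3. If $k=0$, then $\beta>1$. With $t=T-1$, Lemma 2.2 gives

$$\mathbb E\big[e^{S_t}\,\#\{v\text{ selected}:Y_v<S_t-\eta L/2\}\mid\mathcal F_t\big]\le CmW_tN^{-(\beta-1)\eta/2}.$$

By Proposition 2.1(i), we have $mW_te^{-S_t}=N^{\gamma+o_{\mathbb P}(1)}$ and $S_t/L=w_T-\chi+o_{\mathbb P}(1)$. So the fraction of generation $T$ with depth greater than $\chi+\eta$ tends to zero. ∎

## 4 Selection of the luckiest

Throughout this section $\gamma<\gamma_c$, so that $\beta<1$ and $k\ge1$.

**Lemma 4.1.** *Let $t\to\infty$.*

(a) *If $\theta>1-\beta$, the law of $(\rho_{t+1}^\theta(i))_{i\ge1}\in\ell^1$ given $\mathcal F_t$ converges in probability to $\mathrm{PD}((1-\beta)/\theta,0)$. If $\theta=1-\beta$, the largest atom of $\rho_{t+1}^\theta$ tends to zero in probability.*

(b) *If $\theta\ge1-\beta$ and $a>0$, then $\rho_{t+1}^\theta\{j:Z_j^{t+1}\le Z_1^t+a\}\to0$ in probability.*

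*Proof.* Define $\mathcal F_t$-measurable variables $\bar S$ and $\bar U$ by

$$Ke^{\beta\bar S}=m\phi(\beta)M_t(\beta),\qquad e^{(1-\beta)\bar U}=mW_te^{-\beta\bar S}.$$

By (3.4), $S_t-\bar S\to0$ in probability. Proposition 2.1(i) then gives $\bar S/L=w_t+\sigma^*+o_{\mathbb P}(1)$, and hence $\bar U/L=w_t+\nu+o_{\mathbb P}(1)$. In particular, both $\bar U-Z_1^t$ and $\bar S-\bar U$ tend to infinity.

Fix $s\in\mathbb R$ and consider the children with score above $\bar S+s$. By (1.2), their intensity at $\bar U+y$ is

$$(1+o(1))\,e^{-\beta s}e^{-(1-\beta)y},$$

locally uniformly in $y$. It is at most a constant times this expression for all $y$. The children are independent, and each contributes to a given half-line $[y,\infty)$ with probability $O(1/m)$. So these points converge on half-lines to a Poisson process.

With probability tending to one, the selected children lie between the sets obtained for $s=\epsilon$ and $s=-\epsilon$. Letting $\epsilon\to0$, we find that, given $\mathcal F_t$, the points $Z_j^{t+1}-\bar U$ converge to a Poisson process of intensity $e^{-(1-\beta)y}dy$.

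Let $\theta>1-\beta$. Among children with score above $\bar S-1$, those below $\bar U-a'$ have expected total weight

$$\mathbb E\Big[\sum e^{\theta(Y_v-\bar U)}\,\Big|\,\mathcal F_t\Big]\le Ce^{-(\theta-1+\beta)a'} .$$

Hence the weights $e^{\theta(Z_j^{t+1}-\bar U)}$ converge in law in $\ell^1$. The limit is the ranked Poisson process with intensity proportional to $x^{-1-(1-\beta)/\theta}dx$. This proves (a) and (b) for $\theta>1-\beta$.

Let $\theta=1-\beta$. The largest weight is tight. The total weight tends to infinity in probability, because it is infinite for the limiting process. This proves (a).

For (b), note that $\int_{-\infty}^x\tilde f\le C(1+x_+)$. By (1.2), the children below $Z_1^t+a$ with score above $\bar S-1$ have expected total weight at most

$$C\sum_i\rho_t(i)\int_{-\infty}^{Z_1^t+a}\tilde f(y-Z_i^t)\,dy\le C\sum_i\rho_t(i)(1+a+Z_1^t-Z_i^t)\le\frac{C_a}{\rho_t^{1-\beta/2}(1)}.$$

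The right side is tight, by (a) applied one generation earlier. Since the total weight diverges, (b) follows. ∎

*Proof of Theorem 1.1.* Part 1 is Corollary 3.4(a). Let $T'=T-k$, and note that $k\beta\ge1-\beta$.

Suppose first that $k\beta>1-\beta$. By Lemma 4.1(a), the measures $\rho_{T'}^{k\beta}$ are tight on the set of ranks. Apply Proposition 3.3 to each fixed rank. It shows that, given $\mathcal G$, the ancestors in generation $T'$ are within $o_{\mathbb P}(1)$ in total variation of an i.i.d. sample from $\rho_{T'}^{k\beta}$. If instead $k\beta=1-\beta$, these ancestors are distinct with probability tending to one, by Lemma 4.1(a) and Corollary 3.4(a).

In both cases, Lemma 4.1(b) and Proposition 3.3 show that the ancestors lie above $Z_1^{T'-1}+a$ with probability tending to one, for every fixed $a$.

If $Z_j^{t+1}\ge Z_1^t+a$, then (3.1) shows that $P_t(j,i)/\rho_t(i)$ is uniformly close to $1$ when $a$ is large. By Proposition 3.1, given $\mathcal G$ and the later parent maps, the distinct ancestors in generation $T'$ therefore have asymptotically i.i.d. parents with law $\rho_{T'-1}$. By Lemma 4.1(b) with $\theta=1$, these parents again lie far above the preceding generation. The argument can thus be repeated any fixed number of times.

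Given $\mathcal G$, the genealogy is therefore asymptotically that of successive mergers directed by $\rho_{T'}^{k\beta},\rho_{T'-1},\rho_{T'-2},\dots$, the first merger being trivial when $k\beta=1-\beta$. Lemma 4.1(a) holds conditionally on the past, so these vectors converge jointly to independent Poisson–Dirichlet vectors. The law of a merger is continuous in the directing vector for the $\ell^1$ norm, and the theorem follows. ∎

## 5 Selection of the fittest

Now $\gamma>\gamma_c$ and $1/\beta\notin\mathbb N$. Let $\eta_0=(\chi\wedge\mu)/10$. The *front* of a generation is the set of its particles of depth at most $\chi+\eta_0$.

For a child $v$ of generation $t-1$, and a particle $i$ of generation $t$, put

$$\xi_v=\frac{e^{Y_v}}{LmW_{t-1}},\qquad z_v=w_{t-1}+\mu-\frac{Y_v}L,\qquad\xi_{t,i}=\frac{e^{Z_i^t}}{LmW_{t-1}},\qquad\xi_t=\max_v\xi_v .$$

Fix $x>0$, and call generation $t$ a *burst* if $\xi_t>x$. By (1.2), given $\mathcal F_{t-1}$,

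$$\text{the intensity of the points }\xi_v\text{ is at most }\frac{C\,d\xi}{L\xi^2}. \tag{5.1}$$

On $(x,\infty)$ this intensity is $(1+o(1))\,d\xi/(L\xi^2)$, because such children lie far above all parents. Consequently, for fixed $y>0$ and uniformly in the configuration,

$$\mathbb P(\xi_t>y\mid\mathcal F_{t-1})=\frac{1+o(1)}{yL},\qquad\mathbb P(\text{two children have }\xi_v>y\mid\mathcal F_{t-1})=O(L^{-2}). \tag{5.2}$$

### 5.1 Bounds on the ancestral kernel

**Lemma 5.1.** *There are $\varepsilon,C>0$ such that, typically, every particle $j$ in the front of generation $t+1$ has both of the following properties.*

(a) *The measure $P_t(j,\cdot)$ gives mass at most $N^{-\varepsilon}$ to the complement of the front.*

(b) *Either $P_t(j,i)\le N^{-\varepsilon}$ for all $i$, or $P_t(j,i)\le C\xi_{t,i}$ for all $i$.*

*Proof.* Take $\delta$ much smaller than $b\eta_0$. Write $Y=Z_j^{t+1}$ and $D_j=\sum_i\rho_t(i)\tilde f(Y-Z_i^t)$.

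By Proposition 2.1(i), the particles of generation $t$ with depth in $[\chi-2\delta,\chi]$ lie at least $\mu L/2$ to the left of $Y$. Corollary 2.5 therefore gives $D_j\ge N^{-\delta}/4$. It then also gives (a), with the bound $CN^{2\delta-b\eta_0}$.

If $Y\le(w_t-\eta_0)L$, the boundedness of $f$ yields

$$P_t(j,i)\le\frac{Ce^Y}{W_tD_j}\le CN^{\delta-\eta_0}.$$

If $Y>(w_t-\eta_0)L$, then $D_j\ge\frac12\rho_t([2\eta_0,\infty))$. Consider the children of generation $t-1$ with $z_v\in[3\eta_0,4\eta_0]$ and score above $(w_{t-1}+\mu-5\eta_0)L$. Typically, all of them are selected and have depth at least $2\eta_0$. By (1.2), the sum of their $\xi_v$ has conditional mean $\eta_0+o(1)$. Each term is at most $N^{-2\eta_0}$, so Chebyshev's inequality shows that the sum is typically at least $\eta_0/2$. Hence $W_tD_j\ge cLmW_{t-1}$, and $P_t(j,i)\le C\rho_t(i)/D_j\le C\xi_{t,i}$. ∎

### 5.2 The front around a burst

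For all $z\ge0$, write $\mathcal A\varphi(z)=\int_0^{\chi\wedge(z+\mu)}\varphi$.

**Lemma 5.2.** *Let $t\to\infty$, let $\varphi$ be bounded and Lipschitz, and put*

$$e_t=\sum_i\xi_{t,i}\,\varphi(d_{t,i})-\rho_{t-1}\mathcal A\varphi .$$

(a) *We have $e_t\to0$ in probability. This remains true conditionally on a burst in a given earlier generation.*

(b) *Conditionally on a burst in generation $t$, we have $e_t-\xi_t\varphi(0)\to0$ in probability, and $\xi_{t,1}=\xi_t$ with probability tending to one.*

*Proof.* A burst has probability of order $1/L$. Under the above conditionings, typical events therefore still have probability tending to one.

First let $\varphi\ge0$ have compact support. For $a>0$, let $\Sigma_a$ be the sum of $\xi_v\varphi(z_v)$ over the children with $\xi_v\le L^{-1/2}$ and score above $(w_{t-1}+\mu-a)L$. The first condition reads $z_v\ge\epsilon_N$ for a deterministic sequence $\epsilon_N\to0$. By (1.2) and bounded convergence, uniformly in the configuration,

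$$\begin{aligned}\mathbb E[\Sigma_a\mid\mathcal F_{t-1}]&=\int\rho_{t-1}(dz)\int_{\epsilon_N}^\infty\tilde f\big(L(z+\mu-z')\big)\,q\big(L(a-z')\big)\,\varphi(z')\,dz'\\&=\int\rho_{t-1}(dz)\int_0^{a\wedge(z+\mu)}\varphi\ +\ o(1).\end{aligned}$$

By (5.1), the conditional variance of $\Sigma_a$ is $O(L^{-3/2})$. Also by (5.1), the probability that some $\xi_v$ exceeds $L^{-1/2}$ is $O(L^{-1/2})$.

By Proposition 2.1(i), the selection threshold typically lies between the score levels given by $a=\chi-\delta$ and $a=\chi+\delta$. The depth of a selected child differs from $z_v$ by at most $\delta$. Letting $\delta\to0$ proves (a) for such $\varphi$. By Corollary 2.5, particles outside the front carry a vanishing fraction of $\sum_i\xi_{t,i}$. So (a) extends to all bounded Lipschitz $\varphi$.

For (b), we use (5.2). Up to $o(1)$ in total variation, conditioning on a burst is a mixture of conditionings on $\xi_v>x$ for one specified child $v$. The other children keep their laws and their independence, so the estimates above apply to them. The specified child has $\xi_v$ tight and $z_v=o_{\mathbb P}(1)$, and its noise keeps its law. It is therefore selected with probability tending to one, and it contributes $\xi_t\varphi(0)+o_{\mathbb P}(1)$. ∎

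The map $\rho\mapsto\rho\mathcal A/\rho\mathcal A1$ is weakly continuous, since $\mathcal A1\ge\chi\wedge\mu$. By Corollary 2.5 and Lemma 5.2(a), every subsequential limit of $\rho_t$ has the form $\rho\mathcal A^j/\rho\mathcal A^j1$, for each $j$, with some random probability measure $\rho$ on $[0,\chi]$. Letting $j\to\infty$ in (1.1) gives

$$\rho_t\longrightarrow\lambda^{-1}u(z)\,dz\qquad\text{weakly, in probability.} \tag{5.3}$$

**Lemma 5.3.** *For every $\eta>0$ there is $B$ with the following property. Let $t\to\infty$ and condition on a burst in generation $t$. Then, with probability tending to one,*

$$\Big|P_{t+B-1}\cdots P_t(j,1)-\frac{\xi_t}{\xi_t+\tau}\Big|\le\eta\qquad\text{for all }j\text{ in the front of generation }t+B .$$

*Proof.* By (5.2), the variable $\xi_t$ is tight under the conditioning, and (5.3) remains true for $\rho_{t-1}$. Fix $B$. Passing to a subsequence and using Skorokhod's representation, we may assume that $\xi_t\to\xi$ and that the convergences in Lemma 5.2 and Proposition 2.1(i) hold almost surely for generations $t,\dots,t+B$. Then:

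- $\rho_t$ converges to the probability measure $\rho^{(0)}$ proportional to $\xi\delta_0+u(z)dz$;
- the mass of its top particle converges to $\xi/(\xi+\lambda)$;
- for $1\le l\le B$, $\rho_{t+l}$ converges to the probability measure $\rho^{(l)}$ with density proportional to $\xi\mathcal A^l(0,z)+\lambda^lu(z)$ on $[0,\chi]$.

Let $j_N$ be particles of generation $t+l+1$ whose depths converge to some $z\in[0,\chi+\eta_0]$. In (3.1), the argument of $\tilde f$ is $L(d_{t+l,i}+\mu-z+o(1))$. Hence $P_{t+l}(j_N,\cdot)$, viewed as a law on depths, converges weakly to

$$\rho^{(l)}\big(\,\cdot\mid z'>z-\mu\big), \tag{5.4}$$

unless $l=0$ and $z=\mu$. The event on which we condition has positive mass, since $z-\mu<\chi$.

For $z\in[0,\chi]$, define

$$p_l(z)=\frac{\xi\mathcal A^l(0,z)}{\xi\mathcal A^l(0,z)+\lambda^lu(z)} .$$

We claim that $P_{t+l-1}\cdots P_t(j_N,1)\to p_l(z)$ whenever the depth of $j_N$ in generation $t+l$ tends to $z\in[0,\chi]$, unless $l=1$ and $z=\mu$. For $l=1$, this follows from (3.1) and the first two limits in the list. For $l\ge1$, the integral of $p_l$ against (5.4) equals $p_{l+1}(z)$, and the measure (5.4) has no atoms. The claim follows by induction, using the extended continuous mapping theorem.

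By (1.1), $\mathcal A^l(0,z)/(\lambda^lu(z))\to1/\tau$ uniformly in $z$. We can thus choose $B\ge3$, depending only on $\eta$, so that $|p_{B-1}(z)-\xi/(\xi+\tau)|\le\eta/2$ for all $z$ and $\xi$.

Finally, take any sequence $j_N$ in the front of generation $t+B$, and pass to a subsequence along which the depths converge. By (5.4), $P_{t+B-1}\cdots P_t(j_N,1)$ converges to an average of values of $p_{B-1}$. This proves the lemma. ∎

### 5.3 Proof of Theorem 1.2

Fix $H,x,\eta>0$, and take $B$ from Lemma 5.3. Let $T'=T-k$, and let $\mathcal I$ be the set of the $\lceil HL\rceil$ generations preceding $T'$. Since $\min\mathcal I\to\infty$, any typical event holds throughout $\mathcal I$ with probability tending to one.

**Reduction to coalescing Markov chains.** By Corollary 3.4(b), the sample has $n$ distinct ancestors in the front of generation $T'$, with probability tending to one. Given $\mathcal G$, these ancestors are independent of the earlier parent maps. By Proposition 3.1, at a cost $O(LN^{-\varepsilon})+o(1)$, we may replace their lineages over $\mathcal I$ by chains that move independently according to the kernels $P_t$ and merge when they meet. By Lemma 5.1(a), these chains stay in the front with probability tending to one.

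**Small mergers.** Call a merger at particle $i$ of generation $t$ *small* if $\xi_{t,i}\le x$. By Lemma 5.1(b), two given lineages undergo a small merger in generation $t$ with conditional probability at most

$$N^{-\varepsilon}+C\sum_{i:\ \xi_{t,i}\le x}\xi_{t,i}^2 .$$

By (5.1), this has expectation at most $N^{-\varepsilon}+Cx/L$. So the probability of any small merger during $\mathcal I$ is at most $Cn^2Hx+o(1)$.

**Bursts.** Computing Laplace functionals by successive conditioning in (5.2), we find that

$$\sum_{t\in\mathcal I:\ \xi_t>x}\delta_{((T'-t)/L,\ \xi_t)}$$

converges to a Poisson process of intensity $ds\,\xi^{-2}d\xi$ on $[0,H]\times(x,\infty)$. In particular, with probability tending to one, the bursts are more than $B$ generations away from each other and from $T'$.

By (5.2) and Lemmas 5.2(b) and 5.3, a given generation of $\mathcal I$ has probability $o(1/L)$ of being a burst at which one of the following fails:

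- the top particle is the only one with $\xi_{t,i}>x$;
- $\xi_{t,1}=\xi_t$;
- the estimate of Lemma 5.3 holds.

The bound is uniform over $\mathcal I$, because the lemmas apply to every sequence $t_N\to\infty$. So all bursts in $\mathcal I$ have these three properties, with probability tending to one.

Consider a burst $t$. Attach an independent $B$-step chain to each lineage present in generation $t+B$, and let the lineage follow it until it meets another lineage. Unless a small merger occurs, the lineages that merge during these steps are exactly those whose chains end at the top particle of generation $t$. Given $\mathcal G$, the chains do so independently, each with probability within $\eta$ of $\xi_t/(\xi_t+\tau)$. We can couple these events with independent marks of exactly that probability, at a cost of at most $n\eta$ per burst. The expected number of bursts is $H/x+o(1)$.

**Conclusion.** Let $\widetilde\Pi^N$ be the process in which, at each burst, the blocks are marked independently with probability $\xi_t/(\xi_t+\tau)$ and the marked blocks merge. We have shown that the genealogy agrees with $\widetilde\Pi^N$ over $\mathcal I$, except with probability

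$$Cn^2Hx+nH\eta/x+o(1).$$

When time is measured in units of $\tau L$, the bursts have limiting intensity $\tau\,ds\,\xi^{-2}d\xi$. Under the map $p=\xi/(\xi+\tau)$, this becomes $ds\,p^{-2}dp$ on $\{p>x/(x+\tau)\}$. So $\widetilde\Pi^N$ converges on $[0,H/\tau]$ to the Bolthausen–Sznitman coalescent with the events $p\le x/(x+\tau)$ removed. The removed events cause a merger in this time interval with probability at most $Cn^2Hx$.

Let $\eta\to0$ and then $x\to0$. The delay of $k$ generations vanishes on this time scale, and $H$ is arbitrary. This proves Theorem 1.2. ∎
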